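\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introTheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\M}{\mathcal{M}_{\br}}
\newcommand{\tM}{\tilde{\mathcal{M}}_{\br}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\dg}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Fibers of the bending flows, one triangle at a time]{Singular fibers of the bending flows, one triangle at a time}
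\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Bouloc's theorem on the Kapovich--Millson bending systems. For generic side lengths, every fiber is an isotropic submanifold diffeomorphic to a product of copies of $SO(3)$, $S^1$ and $S^2$. For arbitrary side lengths, every fiber is an isotropic orbispace. The proof treats all triangulations and all fibers together. Placing the vertices one after another gives global coordinates on the fiber, and the symplectic form is a sum over the triangles in which each term is zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The compact connected regular fibers of an integrable Hamiltonian system are Lagrangian tori, whereas a singular fiber need not even be a manifold. For a few remarkable systems, however, all the fibers are smooth and isotropic. The Gel'fand--Cetlin system has this property, as shown by Cho, Kim and Oh \cite{CKO} and by Bouloc, Miranda and Zung \cite{BMZ}. Lane \cite{Lane} obtained related results for multiplicity free $U(n)$- and $SO(n)$-manifolds.

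This paper is about the bending flows of Kapovich and Millson \cite{KM} and Klyachko \cite{Kly}. Their phase space is the moduli space $\M$ of polygons in $\R^3$ with side lengths $\br=(r_1,\dots,r_n)$, and there is one system for each triangulation of the $n$-gon. The fibers were determined by Bouloc \cite[Theorems 4.4 and 5.5]{Bou}.

\begin{introTheorem}[Bouloc]\label{t:generic}
Let $\br$ be generic. For any triangulation, each nonempty fiber of the bending system is an embedded isotropic submanifold of $\M$. It is diffeomorphic to a product of copies of $SO(3)$, $S^1$ and $S^2$, and so it is a homogeneous manifold.
\end{introTheorem}

Without genericity $\M$ may be singular, and the statement becomes the following. Its terms are explained in \S\ref{s:quotient}.

\begin{introTheorem}[Bouloc]\label{t:general}
For any positive side lengths and any triangulation, each nonempty fiber of the bending system is an isotropic orbispace. Either it is a submanifold of the nondegenerate part of $\M$, of the form given in Theorem~\ref{t:generic}, or it is isomorphic to $(S^2)^k/SO(3)$ for some $k\geq1$. The second case occurs only when $\br$ is not generic.
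\end{introTheorem}

Our contribution is a simpler proof. The proof in \cite{Bou} cuts the polygon along its vanishing diagonals, cuts the pieces along their degenerate faces, and reassembles the fiber by means of a free transitive group action, starting from the description of the regular fibers. Isotropy is then obtained from a list of generators of the tangent spaces and two approximation arguments, one for each kind of degeneracy, each with its own induction. Recently Choi and Kim \cite{CK} recovered the diffeomorphism types from the description of Gel'fand--Cetlin fibers by Carlson and Lane \cite{CL}. Their argument concerns the triangulation whose diagonals all start at one vertex, and assumes that a torus acts freely.

Like Bouloc, we work with the lift $\tN$ of a fiber to the space of polygons, and divide by rotations at the end. The rest of the proof consists of two observations. First, if the triangulation is built one face at a time, each new vertex ranges over a point, a sphere or a circle. The family of these circles is either visibly trivial or turns a factor $S^2$ into $SO(3)$. This gives the product structure by explicit polynomial formulas. Second, the symplectic form is a sum over the sides of the polygon, hence a sum over the boundaries of the faces, and a rigid triangle contributes zero. We use no approximation, no action--angle coordinates and no description of the singular points. The bending flows themselves never appear.

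Both observations have precedents. Hausmann and Knutson \cite[\S5]{HK} place vertices one by one to determine which lengths of sides and diagonals can occur, and our tower of spaces is analogous to the iterated bundles of \cite{CKO}. The idea that isotropy comes from the rigidity of triangles is found in the work of Anan'in and Korshunov \cite{AK}, who prove a conjecture of Agol on boundaries of polyhedral surfaces by collapsing faces successively. They assume strict triangle inequalities, which excludes exactly the singular fibers, and their statement about Zariski tangent spaces fails without this assumption (Remark~\ref{r:zariski}). None of these results is used below. We rely only on basic facts about compact group actions and on the symplectic reduction that defines the form on $\M$.

We fix notation in \S\ref{s:polygons} and deal with the quotient by rotations, generic or not, in \S\ref{s:quotient}. The product structure is established in \S\ref{s:structure}. In \S\ref{s:isotropy} we prove isotropy and determine which fibers are Lagrangian.

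\section{Geometry of triangulated polygons}\label{s:polygons}

\subsection{Notations}

Write $G=SO(3)$, and fix $n\geq4$ and $\br\in(\R_{>0})^n$. The manifold $(S^2)^n$ carries the symplectic form
\begin{equation}\label{e:omega}
\omega_{\bu}(X,Y)=\sum_{i=1}^n r_i\det(u^i,X^i,Y^i),\qquad \bu=(u^1,\dots,u^n).
\end{equation}
The diagonal action of $G$ has momentum map $\sum r_iu^i$. The space of polygons and the moduli space are
\[
\tM=\Big\{\bu\in(S^2)^n \Bigm| \sum r_iu^i=0\Big\},\qquad \M=\tM/G,
\]
and $\pi:\tM\to\M$ is the projection. The vertices of $\bu\in\tM$ are given by $x_1=0$ and $x_{i+1}=x_i+r_iu^i$, with indices modulo $n$. The passage between $\bu$ and $(x_1,\dots,x_n)$ is linear in both directions, and we identify the two. We put $\mu_{i,j}=x_j-x_i$.

\subsection{Fibers of the system}

Choose $n-3$ non-crossing diagonals of a convex planar $n$-gon with vertices $1,\dots,n$. They define a triangulation $K$ with $n-2$ triangular \emph{faces}. An \emph{edge} of $K$ is a side or a chosen diagonal. The \emph{bending system} is the map $F:\M\to\R^{n-3}$ whose components are the functions $\frac12\norm{\mu_{i,j}}^2$, for $\{i,j\}$ a chosen diagonal.

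From now on $N$ is a nonempty fiber of $F$, singular or not, and $\tN=\pi^{-1}(N)$. Choosing $N$ amounts to prescribing a length $\ell_{i,j}\geq0$ for every edge, with $\ell_{i,i+1}=r_i$:
\begin{equation}\label{e:fiber}
\tN=\big\{x\in(\R^3)^n \bigm| x_1=0,\ \norm{x_j-x_i}=\ell_{i,j}\text{ for each edge }\{i,j\}\big\}.
\end{equation}
A face is \emph{degenerate} if its three vertices are collinear. This depends only on the prescribed lengths.

\section{Passage to the quotient and the non-generic case}\label{s:quotient}

A polygon is \emph{degenerate} if it lies in a line. Its stabilizer is then the group of rotations about that line, while every other polygon has trivial stabilizer. The lengths $\br$ are \emph{generic} if no sum $\pm r_1\pm\dots\pm r_n$ is zero, that is, if there is no degenerate polygon. In general
\[
\M=\M^{\nd}\sqcup\M^{\dg},
\]
where $\M^{\dg}$ is the finite set of classes of degenerate polygons. By Marsden--Weinstein reduction \cite{MW}, the set $\tM^{\nd}$ of nondegenerate polygons is a submanifold of $(S^2)^n$, the map $\pi:\tM^{\nd}\to\M^{\nd}$ is a principal $G$-bundle, and $\M^{\nd}$ has a unique symplectic form whose pull-back is the restriction of $\omega$. Its dimension is $2(n-3)$. We write $N^{\nd}=N\cap\M^{\nd}$ and $N^{\dg}=N\cap\M^{\dg}$.

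As in \cite{Bou}, orbispaces are meant in the sense of \cite{Pfl}. We only meet those with a single chart, namely quotients of a manifold by a smooth action of $G$, stratified by the conjugacy class of the stabilizer. We call $N$ an \emph{isotropic orbispace} if $\tN$ is an embedded submanifold of $(S^2)^n$ on which $\omega$ vanishes. The next lemma shows that this includes isotropy of the strata, which is the property established in \cite[\S5]{Bou}.

\begin{lemma}\label{l:quotient}
Suppose that $\tN$ is an embedded submanifold of $(S^2)^n$. Then $N$ is an orbispace, stratified by $N^{\nd}$ and the finite set $N^{\dg}$. If $N^{\nd}$ is nonempty, it is an embedded submanifold of $\M^{\nd}$ of dimension $\dim\tN-3$, and it is isotropic whenever $\omega$ vanishes on $\tN$.
\end{lemma}

\begin{proof}
The first assertion follows from $N=\tN/G$ and the list of stabilizers above. In a local trivialization $U\times G$ of the principal bundle, the invariant submanifold $\tN$ becomes $(N\cap U)\times G$, which is transverse to $U\times\{1\}$. So $N\cap U$ is a submanifold of the stated dimension, and its tangent vectors lift to tangent vectors of $\tN$. This gives the last assertion.
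\end{proof}

\section{Structure of the fibers}\label{s:structure}

A \emph{model} is a product
\[
G^p\times\T^q\times(S^2)^k,
\]
where $G$ acts by left multiplication on each factor $G$, trivially on the torus, and by rotation on each sphere. It is a compact submanifold of a Euclidean space, through the inclusions $G\subset\R^{3\times3}$, $\T^1\subset\R^2$ and $S^2\subset\R^3$. By an \emph{isomorphism} between $G$-invariant subsets of Euclidean spaces we mean an equivariant bijection which, together with its inverse, is the restriction of a polynomial map.

\begin{proposition}\label{p:model}
The set $\tN$ is isomorphic to a model, in which $q=0$ if $p=0$. In particular $\tN$ is an embedded submanifold of $(S^2)^n$, equivariantly diffeomorphic to this model.
\end{proposition}

\begin{proof}
The second sentence follows from the first, since a smooth map from a compact manifold that has a smooth left inverse is an embedding.

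Starting from the side $K_0=\{1,2\}$, we can build $K$ by gluing one face at a time along an existing edge, each face bringing one new vertex and two new edges. Indeed, glue first the face containing the starting side. What remains consists of at most two smaller triangulated polygons, each attached along one of its sides, and we treat these in the same way. Let $K_m$ be the complex obtained after $m$ steps. Define $P_m$ as in \eqref{e:fiber}, using only the vertices and edges of $K_m$, so that $P_{n-2}=\tN$.

We construct by induction an isomorphism of $P_m$ with a model. At the same time we give each edge of $K_m$, viewed as a map $d=\mu_{i,j}:P_m\to\R^3$ of constant norm, one of three labels, with the following meanings:
\begin{itemize}
\item \emph{null}: $d=0$;
\item \emph{axial}: $d$ is a nonzero constant multiple of one of the $S^2$-coordinates of the model;
\item \emph{framed}: $d\neq0$, and there is an equivariant polynomial map $\nu:P_m\to S^2$ with $\nu\perp d$.
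\end{itemize}
For $m=0$ we write $x_2=r_1v$ with $v\in S^2$. Thus $P_0\simeq S^2$, and the only edge is axial.

Let the next face be glued along $\{a,b\}$, with new vertex $c$. Put $d=x_b-x_a$ and $e=x_c-x_a$, so that the new edges are $e$ and $d-e$. Since $\norm d$ is constant, prescribing their lengths is the same as prescribing $\norm e$ and $\ip ed$. In one fixed polygon of $\tN$, write $e$ as the sum of $\lambda d$ and a vector of norm $h\geq0$ orthogonal to $d$, taking $\lambda=0$ if $d=0$. The two conditions then read $\ip ed=\lambda\norm d^2$ and $\norm e^2=\lambda^2\norm d^2+h^2$. So over every point of $P_m$ their solutions are exactly
\begin{equation}\label{e:apex}
e=\lambda d+hw,\qquad w\in S^2,\quad w\perp d,
\end{equation}
with the same constants $\lambda$ and $h$. When $h>0$, this formula is an isomorphism
\[
P_{m+1}\simeq\{(x,w)\in P_m\times S^2\mid w\perp d(x)\}.
\]
When $d\neq0$ we write $\hat d=d/\ell_{a,b}$. There are four cases.
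\begin{enumerate}
\item \emph{$h=0$.} Then $P_{m+1}\simeq P_m$. Each of the new edges $\lambda d$ and $(1-\lambda)d$ is null or inherits the label of $d$.

\item \emph{$h>0$ and $d$ is null.} Then $w$ is unconstrained, and $P_{m+1}\simeq P_m\times S^2$. The new edges $\pm hw$ are axial.

\item \emph{$h>0$ and $d$ is axial}, a multiple of the coordinate $v\in S^2$. The constraint is $w\perp v$, which involves no other coordinate. Sending $(v,w)$ to the matrix with columns $v$, $w$, $v\times w$ therefore replaces this factor $S^2$ by a factor $G$. The axial edges that were multiples of $v$ become framed, with $\nu=w$.

\item \emph{$h>0$ and $d$ is framed} by $\nu$. Then $w=s\,\nu+t\,\hat d\times\nu$ with $(s,t)\in\T^1$ arbitrary. The coordinates $s=\ip w\nu$ and $t=\ip w{\hat d\times\nu}$ are $G$-invariant, so $P_{m+1}\simeq P_m\times\T^1$.
\end{enumerate}
In cases (3) and (4), the two new edges are nonzero linear combinations of $d$ and $w$, so they are framed by $\hat d\times w$. All edges not mentioned keep their labels. This completes the induction.

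Finally, no edge is labelled framed until case (3) has occurred. Hence $p=0$ implies $q=0$.
\end{proof}

\begin{theorem}\label{t:structure}
The fiber $N$ is an orbispace with strata $N^{\nd}$ and $N^{\dg}$. With $p,q,k$ as in Proposition~\ref{p:model}:
\begin{itemize}
\item if $p\geq1$, then $N$ is an embedded submanifold of $\M^{\nd}$ diffeomorphic to $G^{p-1}\times\T^q\times(S^2)^k$, on which the compact group $G^{p-1}\times\T^q\times G^k$ acts transitively;
\item if $p=0$, then $N\simeq(S^2)^k/G$ with $k\geq1$, and $\br$ is not generic.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{l:quotient} applies by Proposition~\ref{p:model}. If $p\geq1$, write the model as $G\times Y$. The action is free, so $N=N^{\nd}$. The diffeomorphism $(g,y)\mapsto(g,g^{-1}y)$ turns it into the action on the first factor alone, so $N$ is diffeomorphic to $Y$. If $p=0$, the model is $(S^2)^k$, and $k\geq1$ because the initial sphere is still present. The point $(v,\dots,v)$ has nontrivial stabilizer, so it is a degenerate polygon.
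\end{proof}

\begin{remark}
The exponents can be read from the lengths. Divide the non-null edges into \emph{blocks}, the classes of the equivalence relation generated by lying in a common face. In the construction above, the initial side and each occurrence of case (2) open a block with its own sphere, and blocks never merge. The first nondegenerate face of a block turns its sphere into $G$, and each later one adds a circle. Thus $p$ counts the blocks that contain a nondegenerate face, $k$ counts the other blocks, and $p+q$ is the number of nondegenerate faces.
\end{remark}

\section{Isotropy of the fibers}\label{s:isotropy}

\subsection{Summing over the faces}

To each oriented edge $(i,j)$ of $K$ we attach a $2$-form on the manifold $\tN$:
\[
\omega_{i,j}(X,Y)=\ell_{i,j}^{-2}\det\big(\mu_{i,j},\,D\mu_{i,j}(X),\,D\mu_{i,j}(Y)\big)
\]
if $\ell_{i,j}>0$, and $\omega_{i,j}=0$ otherwise. Reversing the edge changes the sign of all three columns, and for a side we have $\mu_{i,i+1}=r_iu^i$. Comparing with \eqref{e:omega}, we get
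\begin{equation}\label{e:boundary}
\omega_{j,i}=-\omega_{i,j},\qquad \omega|_{\tN}=\sum_{i=1}^n\omega_{i,i+1}.
\end{equation}

\begin{lemma}\label{l:triangle}
For every face $\{a,b,c\}$, degenerate or not,
\[
\omega_{a,b}+\omega_{b,c}+\omega_{c,a}=0.
\]
\end{lemma}

\begin{proof}
Consider the smooth map $\Delta=(\mu_{a,b},\mu_{b,c},\mu_{c,a}):\tN\to(\R^3)^3$. Its values are triples of vectors with sum zero and fixed norms. Any two of them have the same Gram matrix, and so differ by an element of $O(3)$. They even differ by a rotation, because each triple is fixed by the reflection in a plane containing it. Thus $\Delta$ takes its values in one $G$-orbit.

This orbit is an embedded submanifold, since $G$ is compact, so the differential of $\Delta$ takes values tangent to it. Hence, for $X,Y\in T_{\bu}\tN$, there are $\xi,\eta\in\R^3$ such that
\[
D\mu_{i,j}(X)=\xi\times\mu_{i,j},\qquad D\mu_{i,j}(Y)=\eta\times\mu_{i,j}
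\]
for all three edges of the face at once. The identity $(\xi\times\mu)\times(\eta\times\mu)=\det(\mu,\xi,\eta)\,\mu$ now gives the Kirillov--Kostant--Souriau formula
\[
\omega_{i,j}(X,Y)=\det(\mu_{i,j},\xi,\eta),
\]
which also holds when $\mu_{i,j}=0$. The right-hand side is linear in $\mu_{i,j}$, and $\mu_{a,b}+\mu_{b,c}+\mu_{c,a}=0$.
\end{proof}

\begin{theorem}\label{t:isotropic}
The form $\omega$ vanishes on $\tN$.
\end{theorem}

\begin{proof}
Orient all the faces like the planar $n$-gon, and add the identities of Lemma~\ref{l:triangle}. Each diagonal occurs once in each direction, and each side $(i,i+1)$ occurs once. By \eqref{e:boundary} the sum is $\omega|_{\tN}$.
\end{proof}

Theorems~\ref{t:structure} and~\ref{t:isotropic}, with Lemma~\ref{l:quotient}, prove Theorem~\ref{t:general}. Theorem~\ref{t:generic} is its generic case.

\begin{remark}\label{r:zariski}
It matters that $X$ and $Y$ are tangent to the manifold $\tN$, and are not merely solutions of the linearization of \eqref{e:fiber}. Take $\br=(1,1,2,3)$ and $\ell_{1,3}=2$, so that $x_2$ is the midpoint of $x_1$ and $x_3$. Moving $x_2$ alone, with a velocity $y\perp u^1$, preserves all the lengths to first order. On two such motions $\omega$ takes the value $2\det(u^1,y,y')$, which need not be zero. So the isotropy of Zariski tangent spaces proved in \cite{AK} does not extend to degenerate faces.
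\end{remark}

\subsection{Lagrangian fibers}

The construction of \S\ref{s:structure} also gives the dimension of every fiber. This recovers the criterion of \cite[Corollary 5.6]{Bou}, in a form that does not require cutting the polygon.

\begin{corollary}
Let $f$ be the number of degenerate faces whose three edges all have positive length. Then $\dim\tN=n-f$. Hence $N^{\nd}$, if nonempty, has dimension $n-3-f$, and it is Lagrangian if and only if $f=0$.
\end{corollary}

\begin{proof}
Let $\beta_m$ be the number of non-null boundary edges of $K_m$, where $K_0$ is counted as a digon. Then $\beta_0=2=\dim P_0$ and $\beta_{n-2}=n$. Each step replaces the boundary edge $d$ by the two new edges. Both $\beta_m$ and $\dim P_m$ increase by $2$ in case (2), and by $1$ in cases (3) and (4). In case (1) the dimension does not change. There $\beta_m$ increases by $1$ if the face has no null edge, which happens exactly $f$ times, and is unchanged otherwise. So $n-\dim\tN=f$, and the rest follows from Lemma~\ref{l:quotient} and Theorem~\ref{t:isotropic}.
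\end{proof}

For example, take a hexagon with diagonals $\{1,3\}$, $\{1,4\}$, $\{1,5\}$. Suppose that $\ell_{1,4}=0$ and that the faces $\{1,2,3\}$ and $\{1,5,6\}$ are nondegenerate. The four steps fall under cases (3), (1), (2), (3), and the successive models are
\[
S^2,\qquad G,\qquad G,\qquad G\times S^2,\qquad G\times G.
\]
Here $f=0$, and the fiber $N$ is a Lagrangian $SO(3)$.

\end{document}
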